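# Recovering the friction law of a noise-driven sphere from its drift velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sphere resting on a slightly inclined substrate drifts when the substrate is shaken by a random noise. Goohpattader, Mettu and Chaudhury fitted trial friction laws to the dependence of this drift on the noise strength $K$, and proposed that noise could be used to measure friction. We prove that it can, within the white-noise Langevin model. The drift curve at one bias determines the whole of a noise-independent friction law, which need not be monotone or have any prescribed form. The bias must lie below the minimum of the friction, and this threshold is sharp. From $n$ noise strengths and drift errors $\epsilon$, a Lipschitz law is determined with an error of order $1/n+1/\ln(1/\epsilon)$, and no choice of noise strengths does better. If the noise itself weakens the friction, so that the law is $g(K)F(V)+V/\tau$, the curves at two biases determine $\tau$ and both unknown functions. Fluidization of the interface can thus be distinguished from velocity weakening by mean velocities alone.

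## I. INTRODUCTION

An externally applied noise makes an object sample a range of velocities that the experimenter controls. Its mean motion therefore carries information about friction over that whole range. Goohpattader, Mettu and Chaudhury [1] developed this idea for a steel ball rolling on a fibrillated rubber. They found a drift velocity that rises sigmoidally with the noise strength $K$. From this curve, the displacement statistics and the response to an asymmetric vibration, they arrived at a friction that is non-monotone in velocity and whose non-linear part decays with $K$.

Their inference was made by trial, and two different models reproduced the drift about equally well. This leaves three questions. Can two different friction laws have the same drift curve? How much can be learned from finitely many imperfect measurements? Can a friction that falls with velocity be told apart from one that is weakened by noise?

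We answer these questions in Theorems 1, 2 and 3. The work is theoretical, and no new experiment or simulation is reported.

## II. THEORETICAL BACKGROUND

Brownian motion with dry friction goes back to Caughey and Dienes [2], de Gennes [3] and Hayakawa [4]. Propagators and displacement statistics were obtained in Refs. [5, 6], the rolling experiments were extended in Ref. [7], and further friction laws were studied in Refs. [8, 9]. The calculations in these works start from a given law. Methods that infer an unknown law use resolved trajectories [10] or the full stationary distribution [11]. Here only one number, the mean velocity, is available at each noise strength.

Following Ref. [1], we consider

$$\frac{dV}{dt}+\sigma(V)f(|V|)=\gamma+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=K\delta(t-t'). \tag{1}$$

Here $\sigma$ is the sign function, $f$ is the friction per unit mass, $\gamma>0$ is the bias and $\xi$ is a Gaussian white noise. Put

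$$\beta=2/K,\qquad U(v)=\int_0^{|v|}f,\qquad \Phi(v)=U(v)-\gamma v .$$

The zero-flux stationary density is proportional to $e^{-\beta\Phi}$, so the drift velocity is

$$V_d=\frac{\int v\,e^{-\beta\Phi(v)}dv}{\int e^{-\beta\Phi(v)}dv}. \tag{2}$$

The inertial factor $7/5$ of a rolling sphere only replaces $K$ by $5K/7$ in this formula.

We call $f$ **admissible** if it is right-continuous, has bounded variation on bounded subintervals of $[0,\infty)$, and satisfies $\inf f>\gamma$. Thus the bias alone cannot sustain motion at any speed. Jumps, humps and falling branches are allowed. For example, the two-state law in Fig. 12 of Ref. [1] has a minimum of about $0.52\ \mathrm{m/s^2}$, while the bias at $1^\circ$ is $0.17\ \mathrm{m/s^2}$. We write

$$\Delta=f(0),\qquad a=\frac1{\Delta-\gamma},\qquad b=\frac1{\Delta+\gamma}.$$

Two neighboring inverse problems are linear. A continuous sweep of the bias at fixed $K$ gives, by integration of Eq. (2), the Laplace transform of $e^{-\beta U}$. A partition function known at all temperatures gives the width of a potential well at each energy, and hence a symmetric single well (see Gomez [12]). Closer to our question, Wolansky [13] recovered the distribution of values of an antisymmetric periodic potential from the temperature dependence of its resistance.

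At a fixed bias, Eq. (2) supplies only the ratio of two unknown transforms. We know of no earlier uniqueness or stability theorem for this problem.

## III. METHOD OF ANALYSIS

A hat denotes the Laplace transform and $*$ denotes convolution on $[0,\infty)$. We work in fixed units, and $C,c$ are positive constants that may change from line to line.

### A. The drift curve as a Volterra kernel

We describe the well by its turning points, as in the classical recovery of a potential from its periods of oscillation [14]. For admissible $f$, the set $\{\Phi\le u\}$ is an interval $[-q(u),p(u)]$, where

$$U(p)-\gamma p=u=U(q)+\gamma q,\qquad p'=\frac1{f(p)-\gamma},\qquad q'=\frac1{f(q)+\gamma}. \tag{3}$$

Derivatives are taken from the right. Both $p'$ and $q'$ are bounded and locally of bounded variation, and $q<p$ for $u>0$. Substituting $e^{-\beta\Phi}=\beta\int_\Phi^\infty e^{-\beta u}du$ in Eq. (2) gives

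$$V_d=\hat M(\beta)/\hat L(\beta),\qquad L=p+q,\qquad M=\tfrac12(p^2-q^2). \tag{4}$$

Since $dM'=(p'^2-q'^2)du+p\,dp'-q\,dq'$, and the variations of $p'$ and $q'$ on $[0,u]$ vanish as $u\to0$, we have

$$L'(0)=a+b,\qquad M'(0)=0,\qquad |dM'|([0,u])\le(a^2-b^2)u+o(u). \tag{5}$$

**Lemma 1.** *Let $L,M$ be locally Lipschitz and vanish at $0$. Suppose that their derivatives are locally of bounded variation and satisfy Eq. (5). Then there is a locally finite signed measure $k$ with*

$$M=k*L,\qquad |k|([0,u])\le(a-b)u+o(u). \tag{6}$$

*Moreover, $L*y=0$ implies $y=0$ for continuous $y$.*

*Proof.* We have $L=u*[(a+b)\delta_0+dL']$ and $M=u*dM'$, where $\delta_0$ is the unit mass at $0$ and $dL'$ has no atom there. On any $[0,T]$, the submultiplicative norm $\int e^{-\lambda u}|dL'|$ is below $a+b$ for large $\lambda$. A Neumann series therefore inverts $(a+b)\delta_0+dL'$. This proves the last assertion and defines $k$ by $(a+b)k+dL'*k=dM'$. For small $u$,

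$$|k|([0,u])\le\frac{|dM'|([0,u])}{a+b-|dL'|([0,u])},$$

which gives Eq. (6). ∎

### B. Comparison of two friction laws

For admissible $f_1,f_2$, let the prefix $\delta$ denote the first quantity minus the second. Put $w=|\delta p|+|\delta q|$ and $D=U_2-U_1$. The next lemma is the central step.

**Lemma 2.** *Suppose that $\Delta_1=\Delta_2$ and that $k$ obeys the bound in Eq. (6). Let $\alpha_\pm$ be positive and continuous on $(0,T]$, with $\alpha_+=au+o(u)$ and $\alpha_-=bu+o(u)$. Suppose that, for $0<u\le T$,*

$$\alpha_+|\delta p|\le\alpha_-|\delta q|+(1+C_0u)(|k|*w)(u)+C_0u\int_0^uw\,dt+\rho u^2 . \tag{7}$$

*Then $|D(v)|\le C\rho v$ on $[0,p_2(T)]$, with $C$ independent of $\rho\ge0$.*

*Proof.* Equation (3) gives

$$\delta p=A_+D(p_2),\qquad \delta q=A_-D(q_2).$$

Here $1/A_+$ is the mean of $f_1-\gamma$ between $p_1$ and $p_2$, and $1/A_-$ is the mean of $f_1+\gamma$ between $q_1$ and $q_2$. Both $A_\pm$ lie between positive constants, and they tend to $a$ and $b$ as $u\to0$.

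We use an exponentially weighted norm of Bielecki's type [15],

$$X=\sup_{0<v\le p_2(T)}|D(v)|e^{-\Lambda v}/v<\infty,\qquad\Lambda\ge0 .$$

We have $q_2\le p_2$ and $p_2(u)-p_2(u-t)\ge ct$. Hence Eq. (7), evaluated at $v=p_2(u)$, gives

$$|D(v)|e^{-\Lambda v}/v\le\Theta_\Lambda(u)X+C\rho,$$

where

$$\Theta_\Lambda(u)=\frac{\alpha_-A_-q_2\,e^{-\Lambda(p_2-q_2)}+\int_{[0,u]}(A_+p_2+A_-q_2)(u-t)\,e^{-c\Lambda t}\mu_u(dt)}{\alpha_+A_+p_2}$$

and $\mu_u=(1+C_0u)|k|+C_0u\,dt$. Functions with no displayed argument are evaluated at $u$.

Clearly $\Theta_\Lambda\le\Theta_0$. By Eq. (6), $\int(u-t)|k|(dt)\le(a-b)u^2/2+o(u^2)$. Therefore

$$\limsup_{u\to0}\Theta_0(u)\le\frac{b^3+\frac12(a-b)(a^2+b^2)}{a^3}=1-\frac{(a-b)(a+b)^2}{2a^3}<1. \tag{8}$$

So there are $u_1>0$ and $\Theta<1$ such that $\Theta_\Lambda\le\Theta$ on $(0,u_1]$ for every $\Lambda$.

On $[u_1,T]$, the denominator and $p_2-q_2$ are bounded below, and $k$ has no atom at $0$. Thus $\Theta_\Lambda\to0$ uniformly there as $\Lambda\to\infty$. For a large fixed $\Lambda$ we obtain $X\le\Theta X+C\rho$, which proves the lemma. ∎

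### C. A finite number of Laplace samples

Talenti [16] bounded the error in recovering a function from finitely many noisy moments. We need a pointwise bound of this kind that retains a factor $u^2$ at the origin.

**Lemma 3.** *Let $r'$ be locally Lipschitz, with $r(0)=r'(0)=0$. Suppose that $|r''(u)-r_0|\le ue^{\lambda u}$ almost everywhere, where $|r_0|\le1$ and $\lambda>0$. Suppose also that $|\widehat{r''}(j\beta_0)|\le\epsilon$ for all integers $j$ with $\lambda/\beta_0<j\le n$. Then*

$$|r_0|+\sup_{0<u\le T}\frac{|r(u)|}{u^2}\le C\rho,\qquad \rho=n^{-2}+7^n\epsilon,$$

*where $C$ depends only on $\lambda,\beta_0,T$.*

*Proof.* Rescale so that $\beta_0=1$, and fix an integer $m\ge\lambda+3$. The claim is trivial for $n<m$, so let $n\ge m$. Put $e^{-u}=\cos^2(\theta/2)$ with $0\le\theta<\pi$. Then $du=\tan(\theta/2)d\theta$, and $u\sim\theta^2/4$ near $0$.

Let $\Pi$ be a cosine polynomial of degree at most $n-m$. We have $\cos j\theta=T_j(2e^{-u}-1)$, with $T_j$ the Chebyshev polynomial. As a polynomial in $e^{-u}$, its coefficients have absolute sum $|T_j(-3)|\le6^j$. Since also $\hat r(j)=\widehat{r''}(j)/j^2$,

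$$\Big|\int_0^\infty y(u)\,e^{-mu}\,\Pi\,du\Big|\le3\cdot6^n\epsilon\,\|\Pi\|_\infty\qquad\text{for }y=r\text{ or }r''. \tag{9}$$

Take the Jackson kernel [17]

$$J(\theta)\propto\left[\frac{\sin(\nu\theta/2)}{\sin(\theta/2)}\right]^{10},\qquad \nu=\Big\lfloor\frac{n-m}5\Big\rfloor+1,$$

normalized to unit integral on $[-\pi,\pi]$. Its degree is at most $n-m$, and $\nu\ge cn$. It satisfies $J\le C\nu(1+\nu|\theta|)^{-10}$, and $J\ge c\nu$ for $|\theta|\le1/\nu$. In particular, $\int|\theta|^jJ\,d\theta\le C\nu^{-j}$ for $j\le8$.

First apply Eq. (9) with $y=r''$ and $\Pi=J$. We have

$$\int e^{-mu}J\,du\ge c/\nu,\qquad \int ue^{(\lambda-m)u}J\,du\le C\nu^{-3}.$$

It follows that $|r_0|\le C(\nu^{-2}+\nu^26^n\epsilon)\le C\rho$. For $\theta\le1/\nu$ this already gives $|r|/u^2\le|r_0|+Cu\le C\rho$.

Next extend $G(\theta)=r(u)e^{-mu}\tan(\theta/2)$ to an even $2\pi$-periodic function. Near $\theta=0$, the functions $r,r',r''$ are of orders $\theta^4,\theta^2,1$ times $|r_0|+\theta^2$. Near $\theta=\pi$, both $G$ and its first two derivatives are $O(e^{(\lambda+5/2-m)u})$. Hence $G'$ is Lipschitz, and

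$$|G''(\theta)|\le C(|r_0||\theta|^3+|\theta|^5).$$

Apply Eq. (9) with $y=r$ and $\Pi(\phi)=J(\theta-\phi)+J(\theta+\phi)$. It bounds the periodic convolution of $J$ with $G$ by $C\nu6^n\epsilon$. Because $J$ is even, Taylor's formula then gives, for $\theta\ge1/\nu$,

$$|G(\theta)|\le C\nu6^n\epsilon+C\nu^{-2}(|r_0|\theta^3+\theta^5).$$

For $u\le T$ we have $|r|/u^2\le C|G|/\theta^5$, which is therefore at most $C(\nu^66^n\epsilon+|r_0|+\nu^{-2})\le C\rho$. ∎

## IV. RESULTS

### A. One drift curve determines the friction law

**Theorem 1.** *Fix the bias $\gamma>0$. Suppose that two admissible laws have the same drift velocity on a set of noise strengths with an accumulation point in $(0,\infty)$. Then they are identical on $[0,\infty)$.*

*Proof.* Equation (4) is analytic in $\beta>0$, so the drifts agree for all $\beta$. As $\beta\to\infty$, we have $\hat L\sim(a+b)/\beta^2$ and $\hat M\sim(a^2-b^2)/\beta^3$. Thus

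$$\beta V_d\to a-b=\frac{2\gamma}{\Delta^2-\gamma^2},$$

and $\Delta_1=\Delta_2$.

Uniqueness of the Laplace transform gives $M_1*L_2=M_2*L_1$. Substituting $M_1=k_1*L_1$ and cancelling $L_1$ by Lemma 1, we find $M_2=k_1*L_2$. Hence $\delta M=k_1*\delta L$. Also,

$$\delta M=\alpha_+\delta p-\alpha_-\delta q,\qquad \alpha_+=\tfrac12(p_1+p_2),\quad\alpha_-=\tfrac12(q_1+q_2). \tag{10}$$

Equation (7) therefore holds with $C_0=\rho=0$ for every $T$. Lemma 2 gives $U_1=U_2$, and so $f_1=f_2$. ∎

#### *1. The reconstruction equations*

The proof shows that the drift curve fixes $k$. For globally Lipschitz laws, $k$ is simply the inverse Laplace transform of $V_d(\beta)$ (see Sec. IV B). By Eqs. (3) and (6), the friction is the unique admissible solution of

$$p^2=q^2+2\,k*(p+q),\qquad q\big(u+2\gamma p(u)\big)=p(u),\qquad f(p(u))=\gamma+\frac1{p'(u)}. \tag{11}$$

The middle equation expresses the evenness of $U$. It says that the backward turning point repeats a value taken by the forward one at a lower level $u$. The system is thus causal in $u$.

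#### *2. The threshold is sharp*

Fix $v_0>0$ and $0<\eta\le\gamma$. For $j=0,1,2,\dots$, define

$$f_\eta(v)=(2j+1)\gamma+\eta\,(v/v_0-2j-1),\qquad 2jv_0\le v<2(j+1)v_0 .$$

These laws are distinct and non-decreasing, with $\inf f_\eta=\gamma-\eta$. The odd extension $\tilde f$ obeys $\tilde f(v+2v_0)=\tilde f(v)+2\gamma$ almost everywhere. Consequently

$$\tilde f(v_0+x)+\tilde f(v_0-x)=2\gamma ,$$

so $\Phi$ is symmetric about $v_0$. Every $f_\eta$ therefore gives $V_d=v_0$ for all $K$. Theorem 1 becomes false if the friction is allowed to fall below the bias by any positive amount.

### B. The best accuracy obtainable from finite data

Fix $\kappa>0$ and $\Gamma>\gamma+\kappa$. Let $\mathcal F$ be the class of laws with $f\ge\gamma+\kappa$, $f(0)\le\Gamma$ and Lipschitz constant at most $\Gamma$. Fix also a velocity range $[0,R]$ and a largest noise strength $K_0$. For $n\ge1$ and $0\le\epsilon\le1/2$, put

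$$\omega=\frac1n+\frac1{\ln(1/\epsilon)},$$

where the second term is zero if $\epsilon=0$.

**Theorem 2.** *There are constants $C,c>0$, independent of $n$ and $\epsilon$, with the following properties.*

*(i) If the drifts of $f_1,f_2\in\mathcal F$ differ by at most $\epsilon$ at $K=K_0,K_0/2,\dots,K_0/n$, then $\max_{[0,R]}|f_1-f_2|\le C\omega$.*

*(ii) For any $n$ noise strengths, there are $f_1,f_2\in\mathcal F$ whose drifts differ by at most $\epsilon$ at all of them, while $\max_{[0,R]}|f_1-f_2|\ge c\omega$.*

Part (i) applies to every law in $\mathcal F$ that fits the data, however the fit was found.

#### *1. Proof of the upper bound*

All constants here are uniform over $\mathcal F$. By Eq. (3), $p''$, $q''$ and $L''$ are bounded, and $M''=a^2-b^2+O(u)$ on $[0,\infty)$. So $k$ has a density, which solves $(a+b)k+L''*k=M''$. Gronwall's inequality gives

$$|k(u)-(a-b)|\le Cue^{\lambda u} \tag{12}$$

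for a fixed $\lambda>0$. In particular, $\hat k=V_d$ for $\beta>\lambda$.

Define the residual

$$r=M_2-k_1*L_2=k_1*\delta L-\delta M .$$

Then $r(0)=r'(0)=0$ and $r''=M_2''-(a_2+b_2)k_1-L_2''*k_1$. Hence $|r''-r_0|\le Cue^{\lambda u}$, where

$$r_0=(a_2+b_2)\big[(a_2-b_2)-(a_1-b_1)\big],\qquad c|\Delta_1-\Delta_2|\le|r_0|\le C .$$

Moreover, $\widehat{r''}=\beta^2\hat L_2\,(V_{d,2}-V_{d,1})$ for $\beta>\lambda$, and $\beta^2\hat L_2\le C$.

Choose $T$ so that $p(T)\ge R+1$ throughout $\mathcal F$. Apply Lemma 3, with $\beta_0=2/K_0$, to a fixed multiple of $r$. With $\rho=n^{-2}+7^n\epsilon$, it gives

$$|\Delta_1-\Delta_2|\le C\rho,\qquad |r(u)|\le C\rho u^2\quad\text{on }[0,T].$$

By Eq. (10), Eq. (7) now holds with $C_0=0$ and with $C\rho$ in place of $\rho$.

We repeat the proof of Lemma 2, allowing $\Delta_1\ne\Delta_2$. Near $u=0$, all the $o(\cdot)$ terms become relative errors $O(u+|\Delta_1-\Delta_2|)$. The bound in Eq. (8) is below $1$ uniformly on $\mathcal F$. Thus $u_1$ and $\Theta$ can be chosen uniformly once $\rho$ is below a fixed constant. The same holds for $\Lambda$, by Eq. (12) and because $U(p)-U(q)=\gamma(p+q)$ gives $p-q\ge cu$ on $[0,T]$.

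Hence $|D|\le C\rho$ on $[0,R+1]$. Since $|D''|\le2\Gamma$, a forward difference of step $\sqrt\rho$ gives

$$\max_{[0,R]}|f_1-f_2|\le C\sqrt\rho\le C\big(1/n+3^n\sqrt\epsilon\big).$$

This bound is trivial if $\rho$ exceeds the fixed constant, so it holds in all cases. Finally, use only the first $n'=\min\{n,\lceil\frac14\ln(1/\epsilon)\rceil\}$ measurements. Then $3^{n'}\sqrt\epsilon\le3\epsilon^{1/5}$, and (i) follows. ∎

#### *2. Proof of the lower bound*

We use the Borsuk–Ulam theorem [18], a standard source of such bounds. It states that a continuous map from the boundary of $[-1,1]^{N+1}$ to $\mathbb R^N$ has equal values at some pair $\pm t$.

Take $\Delta_0\in(\gamma+\kappa,\Gamma)$ and a non-zero smooth bump $\psi$ supported in $(0,1)$. Put $v_*=R/2$ and $h=v_*/[4(N+1)]$. For $t$ on the boundary of the cube, define

$$U_t(v)=\Delta_0|v|+h^2\sum_{j=0}^Nt_j\,\psi\Big(\frac{|v|-v_*}h-j\Big).$$

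For a sufficiently small fixed $\psi$, all the corresponding laws $f_t$ lie in $\mathcal F$. They are perturbed only on $I=[v_*,5v_*/4]$, and $\max|f_t-f_{-t}|\ge c/(N+1)$.

First take $N=n$, and map $t$ to the $n$ drift velocities. This yields two laws with identical data and separation at least $c/n$.

Next, for $\epsilon>0$, take $N=4l$. Map $t$ to the numbers

$$\int_{\pm I}v^i\,\Phi_t(v)^j\,dv,\qquad i=0,1,\quad 0\le j<l,$$

and choose $\pm t$ with equal images. On $\pm I$, the values of $\Phi_t$ lie in $[u_\pm,5u_\pm/4]$, where $u_\pm=(\Delta_0\mp\gamma)v_*$.

Expand $e^{-\beta\Phi_t}$ about $u_\pm$ through degree $l-1$. The polynomial terms cancel between $t$ and $-t$. The numerators in Eq. (2), and likewise the denominators, therefore differ by at most

$$C\max_\pm e^{-y_\pm}(y_\pm/4)^l/l!,\qquad y_\pm=\beta u_\pm .$$

The denominators are at least $c/\beta$, and $|V_d|\le C/\beta$. Since $e^{-y}y^j\le j!$, it follows that for every $\beta>0$,

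$$|V_{d,t}-V_{d,-t}|\le C(1+\beta)\max_\pm e^{-y_\pm}\frac{(y_\pm/4)^l}{l!}\le C2^{-l}.$$

A choice $l\le C\ln(1/\epsilon)$ makes this at most $\epsilon$, with separation at least $c/\ln(1/\epsilon)$. The more widely separated of the two pairs proves (ii). ∎

### C. Two drift curves identify a fluidizing friction

The final model of Ref. [1] has the form

$$f(v,K)=g(K)F(v)+v/\tau, \tag{13}$$

with $g=e^{-K/K_1}$ and a particular $F$. We leave both functions unknown and assume the following.

- The function $g$ is positive, bounded and real-analytic on $[0,\infty)$, with $g(0)=1$.
- The function $F$ is non-negative, bounded and infinitely differentiable on some interval $[0,v_1]$, and $0<\tau<\infty$.
- The zero-noise law $f=F+v/\tau$ is admissible at the biases used.

The symbols $U,\Phi,p,q,\Delta$ refer to this zero-noise law. The potential at noise strength $K$ is written $\Phi_K$.

**Theorem 3.** *Suppose that two such laws have the same drift at each of two distinct positive biases, on a set of noise strengths with an accumulation point in $(0,\infty)$. Then they have the same $\tau$, $g$ and $F$.*

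The viscous term makes both integrals in Eq. (2) analytic in $K>0$, so the curves agree for all $K$. We recover the three unknowns in turn.

#### *1. The viscous time*

The identity $\langle\Phi_K'\rangle=0$ reads

$$V_d/\tau=\gamma-g\,\big\langle F(|V|)\tanh(\beta\gamma|V|)\big\rangle .$$

As $K\to\infty$, the density of $V/\sqrt K$ tends to a Gaussian, with a Gaussian dominating function, because $gF$ is bounded. Thus $\langle|V|\rangle=O(\sqrt K)$, and the last term is $O(K^{-1/2})$. Hence $V_d\to\gamma\tau$, which fixes $\tau$.

#### *2. The dependence on noise*

Put $z=K/2$ and $x=V/z$. Write $g=\sum g_jz^j$ and $F\sim\sum F_jv^j$. The exponent $\beta\Phi_K(zx)$ has the expansion

$$\Delta|x|-\gamma x+\frac{zx^2}{2\tau}+\sum_{j\ge1}z^j\sum_{i=0}^j\frac{g_{j-i}F_i}{i+1}|x|^{i+1}.$$

For small $K$ the exact exponent is at least $c|x|$. The region $|x|>z^{-1/4}$ therefore contributes less than any power of $z$, and Taylor's formula applies on the remainder.

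We obtain an asymptotic series $V_d/z\sim\sum c_jz^j$. The coefficient $c_0=a-b$ fixes $\Delta$. For $j\ge1$,

$$c_j=-\Delta\,g_jQ_1-\frac{F_j}{j+1}Q_{j+1}+\big(\text{terms fixed by }\gamma,\ \tau\text{ and }g_i,F_i\text{ with }i<j\big). \tag{14}$$

Here $Q_m=\mathrm{Cov}_0(x,|x|^m)=\partial_\gamma\langle|x|^m\rangle_0$, and the subscript $0$ refers to the density proportional to $e^{-\Delta|x|+\gamma x}$.

Let $y=\Delta^2/(\Delta^2-\gamma^2)>1$, which increases with $\gamma$. Then $\Delta a$ and $\Delta b$ equal $y\pm\sqrt{y^2-y}$, and

$$\langle|x|^m\rangle_0=m!\,\frac{a^{m+1}+b^{m+1}}{a+b}=\frac{m!}{\Delta^m}P_m(y),\qquad P_m(y)=\sum_{2i\le m+1}\binom{m+1}{2i}y^{m-i}(y-1)^i .$$

As a polynomial in $y-1$, $P_m$ has degree $m$ and non-negative coefficients. Also $P_1=2y-1$, so $Q_1=a^2-b^2>0$. For $m\ge2$, the ratio

$$Q_m/Q_1=\tfrac12\,m!\,\Delta^{1-m}P_m'(y)$$

is therefore strictly increasing in $\gamma$.

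At two different biases, Eq. (14) is thus a non-singular linear system for $(g_j,F_j)$. Induction fixes every $g_j$, and analyticity fixes $g$.

#### *3. The dependence on velocity*

The Taylor coefficients of $F$ do not determine it, so we return to Lemma 2. Fix one bias and let $W=v^2/2\tau-\gamma v$. Then

$$\beta\Phi_K=s\,\Phi+\beta(1-g)W,\qquad s=\beta g .$$

Near $K=0$, $1/s=K/2g$ is an analytic coordinate, and $\beta(1-g)$ is analytic in it. Consequently

$$E(v,s)\equiv e^{-\beta(1-g)W(v)}=\sum_{j\ge0}E_j(v)s^{-j}.$$

This function is the same for both laws. Cauchy's estimate gives $|E_j|\le C^{j+1}e^{Cv^2}$. The coefficient $E_0$ is smooth and positive, with $E_0(0)=1$. Define the smooth function

$$\chi(v,t)=\sum_{j\ge1}E_j(v)\frac{t^{j-1}}{(j-1)!},\qquad|\chi|\le Ce^{C(v^2+t)} .$$

For $i=0,1$, set

$$N_i(u)=\int_{-q(u)}^{p(u)}v^iE_0(v)\,dv+\int_0^udt\int_{-q(t)}^{p(t)}v^i\chi(v,u-t)\,dv. \tag{15}$$

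The bounds $\Phi\ge c|v|$ and $\Phi\ge v^2/2\tau-\gamma|v|$ imply $\Phi\ge cv^2$. So $N_i$ grows at most exponentially. For large $s$, Fubini's theorem gives

$$s\hat N_i(s)=\int v^iE(v,s)e^{-s\Phi}dv .$$

Thus $V_d=\hat M(s)/\hat L(s)$, now with $L=N_0$ and $M=N_1$.

The double integral in Eq. (15) has a locally Lipschitz derivative that vanishes at $0$, and its second derivative is $O(u^i)$. Since $E_0(0)=1$, Eq. (5) still holds. As in Theorem 1, Lemma 1 gives $\delta M=k_1*\delta L$.

Let $\alpha_+$ be the mean of $vE_0(v)$ between $p_1$ and $p_2$, and let $\alpha_-$ be the mean of $vE_0(-v)$ between $q_1$ and $q_2$. On any $[0,T]$, Eq. (15) gives

$$|\delta M-\alpha_+\delta p+\alpha_-\delta q|\le Cu\int_0^uw\,dt,\qquad|\delta L|\le(1+Cu)w+C\int_0^uw\,dt .$$

Together with $|k_1|([0,u])\le Cu$, these imply Eq. (7) with $\rho=0$. Lemma 2 gives $U_1=U_2$, so the two functions $F$ coincide. This completes the proof of Theorem 3. ∎

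### D. What the knee in the drift curve reveals

A noise-independent, non-decreasing admissible law cannot give a drift that grows faster than $K$. To see this, note that $x=\beta|V|$ has density proportional to $\cosh(\gamma x)e^{-\beta U(x/\beta)}$. For $\beta_2>\beta_1$, the ratio of the second density to the first has logarithmic derivative

$$f(x/\beta_1)-f(x/\beta_2)\ge0 .$$

The mean of any increasing function of $x$ is therefore non-decreasing in $\beta$. This applies to $\beta V_d=\langle x\tanh\gamma x\rangle$, so $V_d/K$ is non-increasing in $K$.

Within Eq. (1), a super-linear stretch of the drift curve thus requires a falling branch of friction or a dependence on noise. Either can produce it. Using $P_2=4y^2-3y$ in the first correction of Sec. IV C 2, we find

$$V_d=\frac{\gamma K}{\Delta^2-\gamma^2}\left\{1-\frac{K}{\Delta^2-\gamma^2}\left[2\Delta^2g'(0)+\frac{5\Delta^2+3\gamma^2}{2(\Delta^2-\gamma^2)}f'(0)\right]+O(K^2)\right\}, \tag{16}$$

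where $g'=dg/dK$.

The bracket is negative for velocity weakening alone ($g\equiv1$, $f'(0)<0$). Such a curve starts convex and then saturates at $\gamma\tau$. A sigmoidal shape is therefore not in itself evidence of fluidization. The two terms in the bracket depend differently on the bias, so repeating the measurement at a second inclination separates them.

The second inclination also calibrates the noise. Suppose that the effective $K$ is an unknown constant multiple of the nominal one. The ratio of the two initial slopes in Eq. (16) then fixes $\Delta$, and either slope fixes the multiple.

## V. CONCLUDING REMARKS

The proposal of Ref. [1], to measure friction through its response to noise, has an exact basis. One drift curve below threshold determines an arbitrary admissible law. Two curves determine a law of the fluidizing form (13), including its dependence on noise. Neither result needs the velocity fluctuations or the displacement distribution.

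Theorem 2 shows the cost. In the worst case, the error in the friction falls only logarithmically with the error in the drift. Visibly different laws can fit the same measured curve, as happened with the two models of Ref. [1], and displacement statistics remain valuable for choosing between them.

The theorems concern white noise and a friction that has no memory and does not depend on the bias. The noise in Ref. [1] was somewhat correlated, and its noise-free data suggest that the dry friction may vary with the applied force. We have not treated these effects or reanalyzed those data. Uniqueness under colored noise, and the optimal stability rate when $g$ is unknown, remain open.
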